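\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\ER}{[-\infty,\infty]}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\fb}{\mathfrak b}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Optimal Antiderivatives for Arbitrary Couplings\\ and Arbitrary Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
For a real-valued coupling function $c$, Bartz and Reich showed that the $c$-convex $c$-antiderivatives of a mapping $M$ which agree with a given $c$-antiderivative on a subset of $\dom(M)$ form a nonempty family with a least and a greatest member. We remove all three hypotheses: $c$ may take infinite values, the values may be prescribed on any set, and no antiderivative is assumed to exist. We give necessary and sufficient conditions for the family to be nonempty and we compute both of its envelopes. In particular, $M$ has a $c$-antiderivative if and only if $\dom(M)$ is a countable union of sets on which Rockafellar's function is bounded above in each variable separately. This closes the gap between the necessary condition of $c$-path boundedness and the sufficient conditions of Artstein-Avidan, Sadovsky and Wyczesany and of Bartz, Bauschke and Gao. In Polish spaces, the same condition with analytic sets characterizes the existence of Borel antiderivatives. We also show that two natural simplifications of our criteria are impossible.
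\end{abstract}

\section{Introduction}

In \emph{abstract convex analysis} the pairing of a space with its dual is replaced by a coupling function $c$. The basic existence theorem of the subject says that a mapping has a $c$-antiderivative exactly when it is $c$-cyclically monotone. It is due to Rockafellar \cite{roc} for the pairing, and to Rochet \cite{roch} and R\"uschendorf \cite{rus} for real-valued $c$. In optimal transport $-c$ is the cost and $c$-antiderivatives are, up to sign, Kantorovich potentials. Bartz and Reich \cite{br} added prescribed values to this problem and found its optimal solutions, which they later applied to pricing \cite{br2}. Many costs of interest, such as the Coulomb, polar and Lorentzian costs, take infinite values, and for such costs even the unconstrained problem has been solved only under additional assumptions. Our purpose is to solve the constrained problem for every coupling function and all data.

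We first fix our terms. Throughout, $X$ and $Y$ are nonempty sets, $c:X\times Y\to\ER$ is any function, and $M:X\rightrightarrows Y$ is a mapping with a nonempty graph $G(M)$ on which $c$ is finite. We write $D:=\dom(M)$. We use Moreau's lower addition \cite{mor}, that is, $\infty+(-\infty)=-\infty$, and we set $p-q:=p+(-q)$, $\sup\emptyset=-\infty$ and $\inf\emptyset=\infty$.

\begin{definition}[transforms and convexity]
Let $k:X\times Y\to\ER$. The $k$-transforms of $h:X\to\ER$ and $g:Y\to\ER$ are
$$
h^k(y):=\sup_{x\in X}\,[k(x,y)-h(x)]\qquad\text{and}\qquad g^k(x):=\sup_{y\in Y}\,[k(x,y)-g(y)].
$$
A function is called $k$-convex if it is the $k$-transform of some function.
\end{definition}

\begin{definition}[$c$-antiderivative]
A function $h:X\to\ER$ is called compatible (with $M$) if
\begin{equation}\label{comp}
h(z)+c(x,t)-c(z,t)\le h(x)\qquad\text{for all }(z,t)\in G(M)\text{ and }x\in X.
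\end{equation}
A compatible function which is finite on $D$ is called a $c$-antiderivative of $M$.
\end{definition}

The last requirement is the usual inclusion $G(M)\subset G(\partial_c h)$. When $c$ is real-valued, a $c$-convex $c$-antiderivative never takes the value $-\infty$, so we obtain the same objects as in \cite{br}.

\begin{definition}[Rockafellar's function and path boundedness]
For $z,x\in X$ let
$$
R(z,x):=\sup\ \sum_{i=1}^n\,[c(x_{i+1},y_i)-c(x_i,y_i)],
$$
the supremum being taken over all $n\ge0$ and all chains with $x_1=z$, $x_{n+1}=x$ and $(x_i,y_i)\in G(M)$ for $1\le i\le n$. We say that $z$ reaches $x$ if $R(z,x)>-\infty$. The mapping $M$ is called $c$-path bounded \cite{asw} if $R<\infty$ on $D\times D$.
\end{definition}

Given $S\subset X$ and $f:S\to\RR$, we study the family
\begin{equation}\label{family}
\cA=\cA_{[c,f,M]}:=\{h\ |\ h\text{ is a $c$-convex $c$-antiderivative of $M$ and } h|_S=f\},
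\end{equation}
together with its pointwise lower envelope $\alpha$ and upper envelope $\gamma$. The main theorem of Bartz and Reich \cite[Theorem 3.2]{br} assumes that $c$ is real-valued, that $\emptyset\ne S\subset D$, and that $f$ is the restriction of a $c$-antiderivative of $M$. It asserts that $\alpha,\gamma\in\cA$ and that the $c$-transform exchanges them with the envelopes of a dual family. A formula for $\alpha$ is given in \cite[Theorem 4.4]{br}.

When $c$ takes the value $-\infty$, the first difficulty is to decide whether $M$ has any $c$-antiderivative. Cyclic monotonicity suffices if all the points of $D$ reach one another \cite{bgms}, but not in general. Artstein-Avidan, Sadovsky and Wyczesany \cite{asw,asw2} showed that $c$-path boundedness is necessary, and that it is sufficient if $G(M)$ is countable or has no ``infinite black hole''. Without an extra hypothesis it is not sufficient \cite{asw2,bbg}. Bartz, Bauschke and Gao \cite[Question Q1]{bbg} asked which hypotheses make it so, and found three: a finite subset of $D$ reaches, or is reached from, every point of $D$; the spaces are separable metric and $c$ is continuous on its open domain of finiteness; or $X=Y=\RR$ and certain regularity conditions hold. To our knowledge these are the best results so far.

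In Section 2 we introduce a second coupling function $K$ which absorbs the mapping $M$: the $c$-convex $c$-antiderivatives of $M$ are the $K$-convex functions that are finite on $D$. In Section 3 we answer the above question with a condition that is both necessary and sufficient. A $c$-antiderivative exists if and only if $D=\bigcup_{n}B_n$, where
$$
\sup_{z\in B_n}R(x,z)<\infty\quad\text{and}\quad\sup_{z\in B_n}R(z,x)<\infty\qquad\text{for every $n\in\NN$ and every }x\in D .
$$
No uniformity in $x$ is required, and $c$-path boundedness is the same pair of inequalities for singletons.

Section 4 contains our main result, Theorem \ref{main}. For arbitrary $c$, $S$ and $f$ it characterizes the nonemptiness of $\cA$ and computes $\alpha$ and $\gamma$. If $S\subset D$, it determines exactly when each envelope belongs to $\cA$ and extends the duality of \cite{br}. If $c$ is real-valued and $S$ is any nonempty set, the criterion is the single equation $f^{KK}|_S=f$.

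In Section 5 we characterize the existence of Borel antiderivatives. In Section 6 we address two ways in which one might hope to improve our criteria. When $c$ takes infinite values and $S\not\subset D$, one of our conditions asks for the existence of an auxiliary set, and we prove that no explicit condition can replace it. We also prove that the usual axioms of set theory do not decide for which domains of finiteness $c$-path boundedness is sufficient.

\section{Preliminaries: Compatible Functions and the Coupling $K$}

Lower addition is associative, commutative and monotone, and it distributes over arbitrary suprema. A sum is real only if all its terms are real. Moreover,
\begin{equation}\label{res}
p\le q\quad\Leftrightarrow\quad p-q\le0\qquad\text{for all }p,q\in\ER .
\end{equation}
These rules yield the following standard facts \cite{mor,sin} for every $k:X\times Y\to\ER$.

\medskip\noindent
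$\bullet$ We have $h^k\le g$ if and only if $g^k\le h$. Hence the $k$-transform reverses order, $h^{kkk}=h^k$, and $h^{kk}$ is the greatest $k$-convex minorant of $h$.

\medskip\noindent
$\bullet$ We have $(\inf_i h_i)^k=\sup_i h_i^k$. The $k$-convex functions are closed under suprema and under the addition of constants from $\ER$, and they include the functions $k(\cdot,y)$.

\medskip\noindent
$\bullet$ A function $h$ which is finite on $D$ is a $c$-antiderivative of $M$ if and only if
\begin{equation}\label{fy}
h^c(t)=c(z,t)-h(z)\qquad\text{for all }(z,t)\in G(M).
\end{equation}

The empty chain and the concatenation of chains show that
\begin{equation}\label{tri}
R(x,x)\ge0\qquad\text{and}\qquad R(z,x)+R(x,x')\le R(z,x')\qquad\text{for all }z,x,x'\in X.
\end{equation}

\begin{proposition}[compatible functions]\label{lattice}
A function $h$ is compatible if and only if
\begin{equation}\label{compR}
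h(z)+R(z,x)\le h(x)\qquad\text{for all }z,x\in X.
\end{equation}
The compatible functions are closed under arbitrary suprema, arbitrary infima and the addition of constants from $\ER$. For each $p\in X$, both $R(p,\cdot)$ and $-R(\cdot,p)$ are compatible.
\end{proposition}

\begin{proof}
Iterating \eqref{comp} along a chain gives \eqref{compR}, and chains with $n=1$ give the converse. The closure properties follow from \eqref{compR} and the rules of addition. By \eqref{res}, inequality \eqref{compR} for either $R(p,\cdot)$ or $-R(\cdot,p)$ is an instance of \eqref{tri}.
\end{proof}

\begin{proposition}[$c$-convexification]\label{cc}
If $h$ is a $c$-antiderivative of $M$, then $h^c$ is a $c$-antiderivative of $M^{-1}$, $h^{cc}$ is a $c$-antiderivative of $M$, and $h^{cc}=h$ on $D$.
\end{proposition}

\begin{proof}
Let $(z,t)\in G(M)$. By \eqref{fy}, $h^c(t)$ is finite and $h(z)=c(z,t)-h^c(t)\le h^{cc}(z)\le h(z)$. The resulting equality is \eqref{fy} for $h^c$ and $M^{-1}$. Since $h^{ccc}=h^c$, it is also \eqref{fy} for $h^{cc}$ and $M$.
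\end{proof}

We now define $K:X\times Y\to\ER$ by
\begin{equation}\label{K}
K(x,y):=\sup_{z\in X}\,[c(z,y)+R(z,x)]=\sup\Big[\sum_{i=0}^n c(x_{i+1},y_i)-\sum_{i=1}^n c(x_i,y_i)\Big],
\end{equation}
where the last supremum is over $n\ge0$ and $\{(x_i,y_i)\}_{i=1}^n\subset G(M)$, with $y_0=y$ and $x_{n+1}=x$. The first expression shows that $K(\cdot,y)$ is compatible. The second shows that $K(\cdot,y)$ is $c$-convex, that $K\ge c$ and, on reversing the chain, that $M^{-1}$ gives rise to the same function $K$. We also have
\begin{equation}\label{KR}
K(x,t)=c(z,t)+R(z,x)\qquad\text{for all }(z,t)\in G(M)\text{ and }x\in X.
\end{equation}
Indeed, $\ge$ holds by definition, and $\le$ follows from $c(z',t)\le c(z,t)+R(z,z')$ and \eqref{tri}.

\begin{proposition}[antiderivatives as $K$-convex functions]\label{Kconv}
Every $K$-convex function is $c$-convex and compatible. Every $c$-convex $c$-antiderivative of $M$ is $K$-convex.
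\end{proposition}

\begin{proof}
A $K$-convex function is a supremum of functions $K(\cdot,y)+r$, each of which is $c$-convex and compatible. This proves the first assertion. Next, if $h$ is compatible, then \eqref{compR} and \eqref{res} give $R(z,x)-h(x)\le-h(z)$, whence
$$
c(z,y)+R(z,x)-h(x)\le c(z,y)-h(z)\le h^c(y).
$$
Thus $h^K\le h^c$, and equality holds because $K\ge c$. Now let $h$ be a $c$-convex $c$-antiderivative of $M$. Applying this equality to the $c$-antiderivative $h^c$ of $M^{-1}$, we get $h=(h^c)^c=(h^c)^K$.
\end{proof}

For the classical pairing, the supremum over $n\ge1$ in \eqref{K} is the Fitzpatrick function of infinite order, introduced in \cite{bbbrw}. Here we use it as a coupling function.

\section{Countable Path Boundedness and the Existence of Antiderivatives}

\begin{definition}[countable $c$-path boundedness]
A set $B\subset D$ is called $R$-bounded if, for each $x\in D$, the functions $R(x,\cdot)$ and $R(\cdot,x)$ are bounded above on $B$. The mapping $M$ is called countably $c$-path bounded if $D$ is a countable union of $R$-bounded sets.
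\end{definition}

\begin{theorem}\label{exist}
The mapping $M$ has a $c$-antiderivative, or equivalently a $c$-convex one, if and only if it is countably $c$-path bounded. If $D=\bigcup_{n\ge1}B_n$, where each $B_n$ is $R$-bounded, and
$$
\varphi_n:=\sup_{z\in B_n}R(z,\cdot),\qquad \psi_n:=\inf_{z\in B_n}\,[-R(\cdot,z)],
$$
then a $c$-antiderivative of $M$ is given by
\begin{equation}\label{u}
u:=\sup_{n\ge1}\ \min\{\varphi_n,\psi_1,\dots,\psi_n\}.
\end{equation}
\end{theorem}

\begin{proof}
The two existence statements are equivalent by Proposition \ref{cc}. Suppose that $h$ is a $c$-antiderivative and let $B_n:=\{z\in D\ |\ |h(z)|\le n\}$. These sets cover $D$. For $x\in D$ and $z\in B_n$, \eqref{compR} shows that neither $R(x,z)$ nor $R(z,x)$ exceeds $n+|h(x)|$. Hence $B_n$ is $R$-bounded.

Conversely, let the sets $B_n$ be as in the statement. By Proposition \ref{lattice}, the functions $\varphi_n$, $\psi_n$ and $u$ are compatible. Since $B_n$ is $R$-bounded, $\varphi_n<\infty$ and $\psi_n>-\infty$ on $D$. Let $x\in B_m$. As $R(x,x)\ge0$, we have $\varphi_m(x)\ge0$ and $\psi_m(x)\le0$. The $m$th term of \eqref{u} bounds $u(x)$ from below. The $n$th term is at most $\psi_m(x)\le 0$ if $n\ge m$, and at most $\varphi_n(x)$ if $n<m$. Therefore
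\begin{equation}\label{ubound}
\min\{0,\psi_1(x),\dots,\psi_m(x)\}\le u(x)\le\max\{0,\varphi_1(x),\dots,\varphi_m(x)\}\qquad\text{for }x\in B_m,
\end{equation}
so $u$ is finite on $D$.
\end{proof}

The staggered form of \eqref{u} is borrowed from the classical proof that regular Lindel\"of spaces are normal.

We next collect some sufficient conditions. For $g,g'\in\NN^\NN$, write $g\le^*g'$ if $g(n)\le g'(n)$ for all large $n$. The bounding number $\fb$ is the least cardinality of a subset of $\NN^\NN$ with no $\le^*$-upper bound. It satisfies $\aleph_1\le\fb\le2^{\aleph_0}$; see \cite{bla}.

\begin{corollary}\label{suff}
A $c$-path bounded mapping $M$ has a $c$-convex $c$-antiderivative in each of the following cases.
\begin{enumerate}
\item[(a)] There is a countable set $C\subset D$ such that every point of $D$ reaches a point of $C$ and is reached from a point of $C$.
\item[(b)] $X$ and $Y$ are separable metric spaces and $G(M)$ lies in the interior of $\{c>-\infty\}$.
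\item[(c)] $D$ has a $\sigma$-compact topology in which $R(x,\cdot)$ and $R(\cdot,x)$ are locally bounded above for each $x\in D$.
\item[(d)] There is a countable set $C\subset D$ such that every point of $D$ is reached from a point of $C$, or such that every point of $D$ reaches a point of $C$; and either $C$ is finite or $|D|<\fb$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) As $p,q$ range over $C$ and $n$ over $\NN$, the sets
\begin{equation}\label{Bpq}
\{z\in D\ |\ R(p,z)>-n\ \text{ and }\ R(z,q)>-n\}
\end{equation}
cover $D$. For $z$ in such a set and $x\in D$, \eqref{tri} gives $R(z,x)\le R(p,x)+n$ and $R(x,z)\le R(x,q)+n$. So these sets are $R$-bounded.

(b) Cover $G(M)$ by countably many boxes $U\times V\subset\{c>-\infty\}$. If $(z,t)$ and $(z',t')$ are points of $G(M)$ in the same box, then $z$ and $z'$ reach each other. Choosing a point of $G(M)$ in each box that contains one, we arrive at (a).

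(c) Compact subsets of $D$ are $R$-bounded.

(d) Enumerate $C=\{p_n\}$. In the first alternative there is $g\in\NN^\NN$ such that, for each $z\in D$, the inequality $R(p_n,z)\le g(n)$ fails for only finitely many $n$. The compatible function $\sup_n[R(p_n,\cdot)-g(n)]$ is then finite on $D$. In the second alternative choose $g$ in the same way for the sequences $R(z,p_n)$, and use $\inf_n[g(n)-R(\cdot,p_n)]$.
\end{proof}

\begin{remark}
Case (a) contains the countable case of \cite{asw}, and (d) with finite $C$ is the first result of \cite{bbg} quoted above. The latter covers uncountable graphs without infinite black holes. Indeed, that hypothesis says that every infinite subset of $G(M)$ which is closed under forward chains is all of $G(M)$. The forward closure of a countably infinite subset is then uncountable, so the closure of one of its points is infinite, and this point reaches every point. Case (b) removes the continuity hypothesis from the existence part of the second result of \cite{bbg}, where continuity also yields a semicontinuous potential.
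\end{remark}

\section{The Family $\cA_{[c,f,M]}$, Its Envelopes and Duality}

Let $S\subset X$ and $f:S\to\RR$ be arbitrary, and set $f=\infty$ on $X\setminus S$. Define
\begin{equation}\label{ab}
a(x):=\sup_{s\in S}\,[f(s)+R(s,x)]\qquad\text{and}\qquad b(x):=\inf_{s\in S}\,[f(s)-R(x,s)].
\end{equation}
By Proposition \ref{lattice}, $a$ is the least compatible function that majorizes $f$ on $S$, and $b$ is the greatest compatible function that minorizes $f$ on $S$. For $y\in Y$ and $T\subset Y$ let
\begin{equation}\label{e}
e_y:=K(\cdot,y)-f^K(y)\qquad\text{and}\qquad e_T:=\sup_{y\in T}e_y .
\end{equation}
These functions are $K$-convex, and $e_T\le e_Y=f^{KK}\le f$. Finally, let
$$
X_M:=\{x\ |\ K(x,t)<\infty\ \ \forall t\in\im(M)\},\qquad Y_M:=\{y\ |\ K(z,y)<\infty\ \ \forall z\in D\}.
$$
By \eqref{KR}, $x\in X_M$ if and only if $R(z,x)<\infty$ for all $z\in D$.

\begin{definition}[supporting set]
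A set $T\subset Y$ is called supporting if $e_T=f$ on $S$ and $e_T<\infty$ on $D$.
\end{definition}

\begin{lemma}\label{glue}
Suppose that $u$ is a $c$-antiderivative of $M$, that $b>-\infty$ on $D$ and that $T$ is supporting. Then
$$
v:=\max\{e_T,\min\{u,b\}\}
$$
is a $c$-antiderivative of $M$ with $v|_S=f$. Moreover, $v^{cc}\in\cA$ and $v^{cc}=v$ on $D$.
\end{lemma}

\begin{proof}
The function $v$ is compatible by Propositions \ref{lattice} and \ref{Kconv}. On $D$, $\min\{u,b\}$ is finite and $e_T<\infty$, so $v$ is finite. On $S$ we have $b\le f=e_T$, so $v=f$. Since $e_T$ is $c$-convex, $e_T\le v^{cc}\le v$, and hence $v^{cc}|_S=f$. Proposition \ref{cc} gives the rest.
\end{proof}

\begin{theorem}\label{main}
Let $S\subset X$ and $f:S\to\RR$.

\medskip\noindent
(A) The family $\cA=\cA_{[c,f,M]}$ is nonempty if and only if the following three conditions hold:
\begin{enumerate}
\item[1.] $M$ is countably $c$-path bounded;
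\item[2.] $b>-\infty$ on $D$;
\item[3.] some subset of $Y$ is supporting.
\end{enumerate}
In this case,
\begin{equation}\label{env}
\gamma=e_{Y_M}\qquad\text{and}\qquad
\alpha(x)=\begin{cases}\inf\{e_T(x)\ |\ T\text{ is supporting}\},&x\in X_M,\\ \infty,&x\notin X_M.\end{cases}
\end{equation}
Furthermore, $\gamma=b$ on $D$, and $\gamma\in\cA$ if and only if every point of $D$ reaches a point of $S$. A function $h$ belongs to $\cA$ if and only if it is $K$-convex, finite on $D$ and satisfies $\alpha\le h\le\gamma$.

\medskip\noindent
(B) Suppose that $S\subset D$. Then condition 3 is equivalent to
\begin{enumerate}
\item[3$\,'$.] $a=f$ on $S$ and $a<\infty$ on $D$.
\end{enumerate}
Suppose also that $\cA\ne\emptyset$. Then $\alpha=a$ on $X_M$, and $\alpha\in\cA$ if and only if every point of $D$ is reached from a point of $S$. The $c$-transform is an order reversing bijection of $\cA$ onto $\cA^*:=\cA_{[c,f^K|_{M(S)},M^{-1}]}$, and the envelopes $\alpha_*$ and $\gamma_*$ of $\cA^*$ satisfy
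\begin{equation}\label{dual}
\alpha^c=\gamma_*,\qquad \alpha_*^c=\gamma,\qquad \gamma^c=\alpha_*\ \text{ on }Y_M .
\end{equation}
The last equality holds on all of $Y$ if $\gamma\in\cA$.

\medskip\noindent
(C) Suppose that every point of $D$ reaches a point of $S$. Then $\cA\ne\emptyset$ if and only if $b>-\infty$ on $D$ and $f^{KK}|_S=f$. In this case $\gamma=f^{KK}\in\cA$ and
\begin{equation}\label{maxmin}
\alpha(x)=\sup_{s\in S,\ \varepsilon>0}\ \inf\{e_y(x)\ |\ y\in Y,\ e_y(s)>f(s)-\varepsilon\},\qquad x\in X_M.
\end{equation}
If $c$ is real-valued, then all this applies to every nonempty $S\subset X$, and
$$
\cA\ne\emptyset\quad\Leftrightarrow\quad f^{KK}|_S=f .
$$
\end{theorem}

\begin{proof}
(A) If conditions 1--3 hold, then $\cA\neq\emptyset$ by Theorem \ref{exist} and Lemma \ref{glue}. Conversely, let $h\in\cA$. Condition 1 follows from Theorem \ref{exist} and condition 2 from $h\le b$. By Proposition \ref{Kconv}, $h=h^{KK}$. Since $h\le f$, we have $h^K\ge f^K$. Given $\delta>0$, put
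$$
T_\delta:=\{y\in Y\ |\ h^K(y)\le f^K(y)+\delta\}.
$$
For $y\in T_\delta$ we have $e_y\le K(\cdot,y)-h^K(y)+\delta\le h+\delta$. Thus
\begin{equation}\label{Tdelta}
e_{T_\delta}\le h+\delta,
\end{equation}
and in particular $e_{T_\delta}<\infty$ on $D$. Let $s\in S$ and $0<\varepsilon\le\delta$. As $h^{KK}(s)=f(s)$, there is $y\in Y$ with
$$
f(s)-\varepsilon<K(s,y)-h^K(y)\le K(s,y)-f^K(y)\le f(s).
$$
All the terms here are real. Hence $h^K(y)<f^K(y)+\varepsilon$, so $y\in T_\delta$, and $e_y(s)>f(s)-\varepsilon$. It follows that $e_{T_\delta}(s)=f(s)$. So $T_\delta$ is supporting and condition 3 holds.

Now assume that $\cA\ne\emptyset$ and fix a $c$-antiderivative $u$. We first compute $\alpha$. If $x\notin X_M$, then $R(z,x)=\infty$ for some $z\in D$, and \eqref{compR} gives $h(x)=\infty$ for every $h\in\cA$. Let $x\in X_M$. By \eqref{Tdelta}, the infimum in \eqref{env} is at most $\alpha(x)$. For the reverse inequality, let $T$ be supporting and $r\in\RR$. The function $\min\{u,\,r-R(\cdot,x)\}$ is compatible, it is finite on $D$ because $x\in X_M$, and its value at $x$ is at most $r$. Using it in place of $u$ in Lemma \ref{glue}, we obtain $\alpha(x)\le\max\{e_T(x),r\}$. Letting $r\to-\infty$ gives $\alpha(x)\le e_T(x)$.

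We turn to $\gamma$. Let $h\in\cA$. If $y\notin Y_M$, then $K(z,y)=\infty$ for some $z\in D$, so $h^K(y)=\infty$. Therefore
$$
h=\sup_{y\in Y_M}\,[K(\cdot,y)-h^K(y)]\le e_{Y_M},
$$
which shows that $\gamma\le e_{Y_M}$. If $y\in Y_M$ and $r\ge f^K(y)$ is real, then $\max\{h,\,K(\cdot,y)-r\}$ is $K$-convex, finite on $D$ and equal to $f$ on $S$, so it belongs to $\cA$. Taking the supremum over all such $r$ we get $\gamma\ge e_y$. This proves \eqref{env}.

Clearly $\gamma\le b$. Lemma \ref{glue}, applied to $u+n$, gives $\gamma\ge\min\{u+n,b\}$ on $D$ for all $n$. Hence $\gamma=b$ on $D$. Since $\gamma$ is $K$-convex and equals $f$ on $S$, it belongs to $\cA$ exactly when $b<\infty$ on $D$, that is, when every point of $D$ reaches a point of $S$. The last assertion of (A) follows from Proposition \ref{Kconv} and from $\alpha|_S=\gamma|_S=f$.

\medskip\noindent
(B) If $T$ is supporting, then $e_T$ is compatible and equals $f$ on $S$, so $a\le e_T$. Since $a\ge f$ on $S$, this gives 3$'$. Conversely, assume 3$'$ and let $s\in S$ and $t\in M(s)$. We have $R(s,s')-f(s')\le-f(s)$ for all $s'\in S$, and $R(s,s)\ge0$. Hence, by \eqref{KR},
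\begin{equation}\label{fK}
f^K(t)=c(s,t)+\sup_{s'\in S}\,[R(s,s')-f(s')]=c(s,t)-f(s),
\end{equation}
and $e_t=f(s)+R(s,\cdot)$. As $S\subset D$, it follows that $e_{M(S)}=a$. So $M(S)$ is supporting and $a$ is $K$-convex.

Let $\cA\ne\emptyset$. We have just seen that $a$ is the least of the functions $e_T$ with $T$ supporting. By \eqref{env}, $\alpha=a$ on $X_M$, and $X_M\supset D$ by condition 1. If every point of $D$ is reached from $S$, then $a$ is finite on $D$, so $a\in\cA$ and $\alpha=a$ everywhere. Otherwise $\alpha=-\infty$ at some point of $D$, and $\alpha\notin\cA$.

By Proposition \ref{cc}, the $c$-transform is an order reversing bijection between the $c$-convex $c$-antiderivatives of $M$ and those of $M^{-1}$. By \eqref{fy} and \eqref{fK}, such a function $h$ equals $f$ on $S$ if and only if $h^c=f^K$ on $M(S)$. So $\cA$ is mapped onto $\cA^*$. The $c$-transform turns infima into suprema, which gives the first two equalities in \eqref{dual}. Let $a_*$ be the function $a$ of the dual problem. By what we have proved, $a_*$ is $c$-convex and $a_*\le\alpha_*$, with equality on $Y_M$. Hence $a_*\le\alpha_*^{cc}=\gamma^c\le\alpha_*$, and the third equality follows. If $\gamma\in\cA$, then $\gamma^c$ is the least member of $\cA^*$, that is, $\gamma^c=\alpha_*$.

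\medskip\noindent
(C) Here $b<\infty$ on $D$. So condition 2 makes $b$ a $c$-antiderivative and implies condition 1. Since $f^{KK}$ is compatible and $f^{KK}\le f$, we have $e_T\le f^{KK}\le b$ for every $T$. Consequently, $T$ is supporting if and only if it meets each of the sets
$$
Y(s,\varepsilon):=\{y\in Y\ |\ e_y(s)>f(s)-\varepsilon\},\qquad s\in S,\ \varepsilon>0 .
$$
Thus condition 3 holds if and only if $Y$ is supporting, that is, $f^{KK}|_S=f$. If $\cA\ne\emptyset$, then $\gamma\le f^{KK}\le b$. So $f^{KK}$ is finite on $D$, belongs to $\cA$ and equals $\gamma$.

Let $x\in X_M$ and denote the right-hand side of \eqref{maxmin} by $m$. A supporting set $T$ meets every $Y(s,\varepsilon)$, so $e_T(x)\ge m$. If $r>m$ is real, then $T:=\{y\ |\ e_y(x)<r\}$ meets every $Y(s,\varepsilon)$ and $e_T(x)\le r$. Together with \eqref{env}, this proves \eqref{maxmin}.

Finally, let $c$ be real-valued and $S\ne\emptyset$. Every point of $D$ then reaches every point of $X$. If $f^{KK}|_S=f$, then the $c$-convex function $f^{KK}$ is not identically $-\infty$, so it majorizes $c(\cdot,y)+r$ for some $y\in Y$ and $r\in\RR$. Hence $b\ge f^{KK}>-\infty$, and condition 2 holds automatically.
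\end{proof}

\begin{remark}
Under the three hypotheses of \cite[Theorem 3.2]{br}, conditions 1, 2 and 3$'$ hold and all the points of $D$ reach one another. We recover $\alpha,\gamma\in\cA$, the duality relations and the formula $\alpha=a$ of \cite[Theorem 4.4]{br}. We also obtain $\gamma=f^{KK}$ and a description of $\cA$ as the set of $K$-convex functions between $\alpha$ and $\gamma$. The corresponding statements in \cite[Theorem 3.2]{br}, with $c$ in place of $K$, are restricted to $S=D$.
\end{remark}

The lower envelope need not be attained when $S\not\subset D$, even in the classical setting.

\begin{example}
Let $X=Y=\RR$, $c(x,y)=xy$, $G(M)=\{(0,0)\}$, $S=\{0,1\}$, $f(0)=0$ and $f(1)=1$. Then $\alpha(x)=0$ for $x<1$ and $\alpha(x)=x$ for $x\ge1$. In particular, $\alpha$ is not convex.
\end{example}

\begin{proof}
The members of $\cA$ are nonnegative and, by convexity, at least $x$ for $x\ge1$. The functions $\max\{0,1+k(x-1)\}$, $k\ge1$, belong to $\cA$ and have the stated infimum.
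\end{proof}

We close this section with a word on the origin of the ingredients. The functions \eqref{ab} are the usual extremal solutions of a system of difference inequalities. Besides \cite{br}, formulae of this kind appear in mechanism design \cite{km}. In the absence of $M$, the interpolation criterion $f^{cc}|_S=f$ is a standard consequence of conjugation theory \cite{mor,sin}. The passage between potentials and difference inequalities for infinite costs is the starting point of \cite{asw}.

\section{Borel Antiderivatives}

In optimal transport one needs measurable potentials, and their existence is a separate question. Consider, following Ambrosio and Pratelli \cite{ap}, the identity mapping on $\RR/\mathbb Z$, with $c(x,x)=0$, $c(x+\vartheta,x)=1$ for a fixed irrational $\vartheta$, and $c=-\infty$ elsewhere. The $c$-antiderivatives are the real functions with $h(x+\vartheta)\ge h(x)+1$. They can be chosen orbit by orbit, but none is Lebesgue measurable, because $h$ and $h(\cdot+\vartheta)$ would have the same distribution.

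In this section $X$ and $Y$ are Polish spaces, $c$ is Borel and $G(M)$ is analytic. A function $\varphi$ is \emph{upper semianalytic} if all the sets $\{\varphi>r\}$ are analytic. Such functions are universally measurable. Analytic sets are closed under projections and under countable unions and intersections. Hence $D$ is analytic and $R$ is upper semianalytic, and so are $\sup_{z\in B}[\theta(z)+R(z,\cdot)]$ and $\sup_{z\in B}[\theta(z)+R(\cdot,z)]$ whenever $B$ is analytic and $\theta$ is Borel on $B$.

We recall two consequences of the separation theorems. Let $\varphi$ and $-\psi$ be upper semianalytic functions on $X$.

\medskip\noindent
$\bullet$ (S1) If $\varphi<\infty$ on $D$, then there is a Borel function $\rho:X\to\RR$ with $\varphi\le\rho$ on $D$. Indeed, the analytic sets $D\cap\{\varphi>k\}$, $k\in\NN$, have an empty intersection. By Novikov's theorem \cite[28.5]{kec} they have Borel supersets $C_k$ with an empty intersection. Take $\rho(x):=\min\{k\ |\ x\notin C_k\}$.

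\medskip\noindent
$\bullet$ (S2) If $\varphi\le\psi$ on $D$, then there is a Borel function $\theta:X\to\ER$ with $\varphi\le\theta\le\psi$ on $D$. Indeed, for rational $q$, Lusin's theorem \cite[14.7]{kec} gives a Borel set $C_q\supset D\cap\{\varphi>q\}$ disjoint from $D\cap\{\psi<q\}$. Take $\theta(x):=\sup\{q\ |\ x\in C_q\}$.

\medskip
We also use a dichotomy of Lecomte \cite[Theorem 1.7]{lec}. Let $\omega=\{0,1,\dots\}$. He fixes finite sequences $\sigma_n\in\omega^n$, $n\in\omega$, such that every finite sequence is an initial segment of some $\sigma_n$. He then proves that, for each analytic set $E\subset X^\omega$, exactly one of the following holds:
\begin{enumerate}
\item[(L1)] $X$ is a countable union of Borel sets $C$ with $C^\omega\cap E=\emptyset$;
\item[(L2)] there is a Baire measurable map $\pi:\omega^\omega\to X$ such that $\big(\pi(\sigma_n{}^\frown i^\frown\xi)\big)_{i\in\omega}\in E$ for all $n\in\omega$ and $\xi\in\omega^\omega$.
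\end{enumerate}
We apply this to the analytic set
$$
E:=\big\{(z_i)\in D^\omega\ \big|\ \exists x\in D\ \ \forall i\in\omega\ \ \max\{R(x,z_i),R(z_i,x)\}>i\big\}.
$$
Note that $C^\omega\cap E=\emptyset$ if and only if $C\cap D$ is $R$-bounded.

\begin{theorem}\label{borel}
The following assertions are equivalent:
\begin{enumerate}
\item[1.] $M$ has a $c$-convex $c$-antiderivative whose restriction to $D$ is Borel;
\item[2.] $D$ is a countable union of analytic $R$-bounded sets;
\item[3.] there is no map $\pi$ as in (L2).
\end{enumerate}
Suppose that they hold, that $S\subset D$ is analytic, that $f:S\to\RR$ is Borel and that $\cA\ne\emptyset$. Then $\cA$ contains a function which is Borel on $D$ and upper semianalytic on $X$.
\end{theorem}

\begin{proof}
The sets $\{z\in D\ |\ |h(z)|\le n\}$ give $1\Rightarrow2$. By the first reflection theorem \cite[35.10]{kec}, used in the same way in \cite{lec}, an analytic set $B$ with $B^\omega\cap E=\emptyset$ is contained in a Borel set with the same property. So 2 is equivalent to (L1), and hence to 3. It remains to deduce the final assertion from (L1), since its case $S=\emptyset$ is assertion 1.

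Let $C_1,C_2,\dots$ be a Borel partition of $X$ such that each $B_n:=C_n\cap D$ is $R$-bounded. Define $\varphi_n$, $\psi_n$ and $u$ as in Theorem \ref{exist}. By Theorem \ref{main}(B) and Lemma \ref{glue} with $T=M(S)$, the function $v:=\max\{a,\min\{u,b\}\}$ is a $c$-antiderivative with $v|_S=f$. In particular, $a\le v\le b$. By \eqref{ubound},
$$
|v|\le\max\{0,\,a,\,-b,\,\varphi_1,\dots,\varphi_m,\,-\psi_1,\dots,-\psi_m\}\qquad\text{on }B_m .
$$
The right-hand side is upper semianalytic and finite on $D$. Applying (S1) for each $m$ and pasting along the partition, we obtain a Borel function $\rho:X\to\RR$ with $|v|\le\rho$ on $D$. Put
$$
\psi:=\min\Big\{b,\ \inf_{z\in D}\,[\rho(z)-R(\cdot,z)]\Big\}.
$$
Then $\psi$ is compatible, $-\psi$ is upper semianalytic, and $\max\{a,-\rho\}\le v\le\psi\le\min\{b,\rho\}$ on $D$.

For a Borel function $\theta$, write $P\theta:=\sup_{z\in D}[\theta(z)+R(z,\cdot)]$. If $\theta\le\psi$ on $D$, then $P\theta\le\psi$ by \eqref{compR}. So (S2) allows us to choose Borel functions $\theta_1,\theta_2,\dots$ such that
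$$
\max\{a,-\rho\}\le\theta_1\le\psi\qquad\text{and}\qquad P\theta_k\le\theta_{k+1}\le\psi\qquad\text{on }D.
$$
The Borel function $\theta:=\sup_k\theta_k$ satisfies $|\theta|\le\rho$ and $a\le\theta\le b$ on $D$. Thus it is finite on $D$ and equals $f$ on $S$. Moreover, $\theta\le P\theta=\sup_kP\theta_k\le\theta$ on $D$. Hence $h:=P\theta$ agrees with $\theta$ on $D$. It is upper semianalytic, and it is $K$-convex by \eqref{KR}. Therefore $h\in\cA$.
\end{proof}

\begin{corollary}
If $G(M)$ lies in the interior of $\{c>-\infty\}$, then $M$ has a $c$-convex $c$-antiderivative which is Borel on $D$ if and only if $M$ is $c$-path bounded.
\end{corollary}

\begin{proof}
The sets \eqref{Bpq} in the proof of Corollary \ref{suff} are analytic.
\end{proof}

We make no claim about measurable members of $\cA$ when $S\not\subset D$.

\section{Examples and the Sharpness of the Criteria}

Let $w:X\times X\to[-\infty,\infty)$ satisfy
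\begin{equation}\label{w}
w(x,x)=0\qquad\text{and}\qquad w(z,x)+w(x,x')\le w(z,x').
\end{equation}
Take $Y=X$, $c(x,z):=w(z,x)$, and let $M$ be the identity. Then $R=w$, so $M$ is $c$-path bounded. Its $c$-antiderivatives are the real functions with $h(x)-h(z)\ge w(z,x)$. When $-w$ is a metric, these are the $1$-Lipschitz functions of \cite[Section 5]{br}. When $w$ is a Lorentzian time separation, they are the steep functions.

Our first example shows Theorem \ref{exist} at work where all the strongly connected components are singletons and no countable set reaches, or is reached from, every point.

\begin{example}
Let $X$ be the disjoint union of two copies $P$ and $Q$ of $\RR$, and let $F:P\times Q\to\RR$. Set $w=F$ on $P\times Q$, $w=0$ on the diagonal of $X\times X$, and $w=-\infty$ elsewhere. If $F$ is separately continuous, then a $c$-antiderivative exists. If $F(p,q)=1/|p-q|$ whenever $p\ne q$, then none exists.
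\end{example}

\begin{proof}
The first assertion is a case of Corollary \ref{suff}(c). In the second case, an $R$-bounded subset of $P$ has no accumulation point in $\RR$, so it is countable. Thus $P$ is not a countable union of such sets.
\end{proof}

Path bounded mappings without antiderivatives were already exhibited in \cite{asw2,bbg}. The next example shows that the bound in Corollary \ref{suff}(d) is exact, even if reachability is a linear order.

\begin{example}\label{bex}
There is a $c$-path bounded mapping without a $c$-antiderivative such that $|D|=\fb$, reachability linearly orders $D$, and every point of $D$ is reached from a fixed countable subset of $D$.
\end{example}

\begin{proof}
By transfinite recursion, choose increasing functions $g_\lambda\in\NN^\NN$, $\lambda<\fb$, such that $g_\lambda\le^*g_\mu$ for $\lambda\le\mu$ and the family has no $\le^*$-upper bound. Let $X$ be the disjoint union of $\NN$ and the ordinal $\fb$. For $n,m\in\NN$ and $\lambda,\mu<\fb$, set
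$$
w(n,m):=0\ \ (n\ge m),\qquad w(n,\lambda):=g_\lambda(n),\qquad w(\lambda,\mu):=\inf_{k}\,[g_\mu(k)-g_\lambda(k)]\ \ (\lambda\le\mu),
$$
and $w:=-\infty$ in all other cases. The infimum is finite because $g_\lambda\le^*g_\mu$. The nontrivial instances of \eqref{w} are $g_\lambda(m)\le g_\lambda(n)$ for $m\le n$, the inequality $g_\lambda(n)+w(\lambda,\mu)\le g_\mu(n)$, and the superadditivity of the infimum. Reachability orders $X$ as the reversed natural numbers followed by $\fb$. A $c$-antiderivative $h$ would satisfy
$$
g_\lambda(n)\le h(\lambda)-h(n)\le n-h(n)\qquad\text{for all }n\ge h(\lambda),
$$
which would yield a $\le^*$-upper bound for the family.
\end{proof}

The black hole condition of \cite{asw2} and the first condition of \cite{bbg} involve only $M$ and the set on which $c$ is finite. One might look for the best condition of this kind. The following corollary shows that the answer depends on the axioms of set theory, already for one explicit set.

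\begin{corollary}
Let $X=Y$ be the linearly ordered set consisting of the reversed natural numbers followed by $\omega_1$, and let $M$ be the identity. Consider the functions $c:X\times X\to[-\infty,\infty)$ for which $c(x,z)$ is finite exactly when $z$ precedes or equals $x$. The statement ``for every such $c$, if $M$ is $c$-path bounded, then it has a $c$-antiderivative'' is equivalent to $\fb>\aleph_1$. It is therefore independent of ZFC.
\end{corollary}

\begin{proof}
If $\fb>\aleph_1$, apply Corollary \ref{suff}(d) with $C=\NN$. If $\fb=\aleph_1$, use Example \ref{bex}. The continuum hypothesis implies $\fb=\aleph_1$, while Martin's axiom together with $2^{\aleph_0}>\aleph_1$ implies $\fb>\aleph_1$; see \cite{bla}.
\end{proof}

Finally, we return to condition 3 of Theorem \ref{main}. In parts (B) and (C) it reduces to a test on a single set, namely $M(S)$ or $Y$. When $X$ and $Y$ are countable, these tests are Borel conditions on $c$, as is any criterion expressed by countably many sums, suprema, infima and limits of the values of $c$. In the general case no criterion of this kind exists.

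\begin{example}
There are countable sets $X$ and $Y$, a mapping $M$ and a two-point set $S$ such that, for $f=0$, the set of couplings $c$ with $\cA_{[c,f,M]}\ne\emptyset$ is not a Borel subset of $\ER^{X\times Y}$.
\end{example}

\begin{proof}
Let $X:=\{s_0,s_1\}\cup\{z_j\}_{j\ge1}$ and let $Y$ consist of points $t_j$, $j\ge1$, together with all finite sequences $\tau=(\tau_1,\dots,\tau_{|\tau|})$ of natural numbers. Put $G(M):=\{(z_j,t_j)\}_{j\ge1}$ and $S:=\{s_0,s_1\}$. Given a tree $\cT$ of finite sequences, define $c=c_\cT$ by $c(z_j,t_j):=0$, by
$$
c(s_0,\tau):=0,\qquad c(s_1,\tau):=-2^{-|\tau|},\qquad c(z_j,\tau):=\tau_j\ \ (j\le|\tau|)\qquad\text{for }\tau\in\cT,
$$
and by $c:=-\infty$ at all other pairs. Every function which is finite on $D$ is then a $c$-antiderivative of $M$. We claim that $\cA\ne\emptyset$ if and only if $\cT$ has an infinite branch.

If $(\beta_j)$ is an infinite branch, let $g=0$ on its initial segments and at the points $t_j$, and $g=\infty$ elsewhere. Then $g^c(s_0)=g^c(s_1)=0$ and $g^c(z_j)=\beta_j$, so $g^c\in\cA$. Conversely, let $h=g^c\in\cA$. From $h(s_0)=0$ we get $g\ge0$ on $\cT$. From $h(s_1)=0$ we then get arbitrarily long sequences $\tau\in\cT$ with $g(\tau)\le1$. Each of them satisfies $\tau_j\le h(z_j)+1$ for all $j\le|\tau|$. Their initial segments form an infinite, finitely branching subtree of $\cT$, which has an infinite branch by K\"onig's lemma.

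The map $\cT\mapsto c_\cT$ is continuous, and the set of trees with an infinite branch is complete analytic \cite[27.1]{kec}, hence not Borel. The assertion follows.
\end{proof}

\end{document}
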